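# Massive vector radiation from extreme-mass-ratio inspirals on generic orbits around a Kerr black hole of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the radiation of a massive vector (Proca) field by a charged body on an eccentric, inclined orbit around a Kerr black hole, with no expansion in the spin or the field mass. The sourced Proca equation reduces to a real symmetric angular eigenvalue problem and decoupled radial equations. We obtain explicit mode sums for the fluxes at infinity and at the horizon, and for the evolution of all three orbital constants. This extends results previously limited to circular equatorial orbits at first order in spin. For circular orbits we also give the flux in closed form through second post-Newtonian (2PN) order. Its term quadratic in the Proca mass cancels through 1.5PN order, which limits how small a mass LISA can resolve. Finally, the dipole flux turns on discontinuously at threshold, and the bound states just below threshold absorb enough orbital energy to shift the waveform by about ten radians in a representative system.

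## I. Introduction

Extreme-mass-ratio inspirals (EMRIs) accumulate so many orbital cycles that a small additional energy loss becomes measurable. They can therefore probe a new charge carried by the secondary [1], and the mass of the field it sources [2]. Relativistic fluxes are available for massive scalars on eccentric orbits [3], and for massless vectors on circular [4] and generic [5] Kerr orbits.

Less is known for massive vectors. Fluxes in Schwarzschild spacetime were computed in Ref. [6]. Zi, Li, Gu and Shu [7] included the spin at linear order for circular equatorial orbits, and forecast a sensitivity to masses near $10^{-20}\,$eV. They identified a practical flux scheme at general spin as an open problem.

The *homogeneous* Proca equation on Kerr was separated by Frolov, Krtouš, Kubizňák and Santos (FKKS) [8], using an ansatz due to Lunin [9]. Dolan found modes of all three polarizations within this ansatz [10], and these have recently been applied to Hawking emission and absorption [11,12]. A driven Proca field on Kerr was treated in Ref. [13] by solving for all four components of the potential with an extended source. To use separated modes for an EMRI, one must know that they span the driven field, how the current projects onto them, and whether they interfere in the flux.

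In this paper we settle these three points. We arrange nine field components in a $3\times3$ matrix on which the *sourced* equation separates, so that no ansatz is needed. The main results are the fluxes (17) and the evolution equations (18).

Section II develops the exact formalism. Section III applies it to circular orbits, using post-Newtonian and small-mass expansions. Section IV concludes, and the appendices contain the longer derivations.

## II. Method

### A. Setup

We set $G=c=1$. The primary has mass $M$ and spin $a=\chi M$, with $0<|\chi|<1$. The secondary has mass $m_p=\eta M$ and vector charge $e=qm_p$. The Proca mass is $\mu>0$. The dimensionless mass, called $\mu$ in Ref. [7], is here $\alpha=M\mu$. It corresponds to $1.34\times10^{-16}\,\alpha\,(10^6M_\odot/M)\,$eV.

At leading order in $\eta$ the gravitational flux is that of general relativity [7], and the vector field obeys

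$$
\nabla_bF^{ab}+\mu^2A^a=4\pi J^a,\qquad
J^a=\frac{e\,\dot z^a}{\Sigma\sin\theta}\,\delta^3(\mathbf x-\mathbf z(t)). \tag{1}
$$

Here $F=dA$, and a dot denotes $d/dt$. Since $J$ is conserved, $\nabla_aA^a=0$.

In Boyer–Lindquist coordinates we write $y=a\cos\theta$, $\Sigma=r^2+y^2$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. The horizon rotates at $\Omega_H=a/(2Mr_+)$. For $s,\sigma=\pm1$ define the null vectors

$$
\mathsf l_s=\partial_r+\frac{s}{\Delta}\big[(r^2+a^2)\partial_t+a\partial_\phi\big],\qquad
\mathsf m_\sigma=\partial_\theta+i\sigma\Big[a\sin\theta\,\partial_t+\frac{\partial_\phi}{\sin\theta}\Big]. \tag{2}
$$

They satisfy $[\mathsf l_s,\mathsf m_\sigma]=0$ and $\Sigma g^{ab}=\Delta\,\mathsf l_+^{(a}\mathsf l_-^{b)}+\mathsf m_+^{(a}\mathsf m_-^{b)}$. On a harmonic $e^{-i\omega t+im\phi}$ they act as

$$
\mathcal D_s=\partial_r-\frac{isK}{\Delta},\qquad \mathcal L_\sigma=\partial_\theta-\sigma Q,
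$$

where $K=(r^2+a^2)\omega-am$ and $Q=m/\sin\theta-a\omega\sin\theta$. We write $\oint$ for integration over the unit sphere, on which the adjoint of $\mathcal L_\sigma$ is $\mathcal L_\sigma^\dagger=-(\mathcal L_{-\sigma}+\cot\theta)$.

The principal tensor of Kerr is

$$
h=r\,(dt-a\sin^2\theta\,d\phi)\wedge dr+y\sin\theta\,d\theta\wedge\big[(r^2+a^2)d\phi-a\,dt\big]. \tag{3}
$$

It obeys $\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a$ with $\xi=\partial_t$ [8,10].

A bound geodesic excites the frequencies

$$
\omega=m\Omega_\phi+n_\theta\Omega_\theta+n_r\Omega_r . \tag{4}
$$

When both librations are present we take $\Omega_r/\Omega_\theta$ irrational. We discard the static harmonic, which does not radiate, and assume $\omega\notin\{0,\pm\mu,m/a\}$ for the others. These conditions exclude a set of orbits of measure zero.

### B. Massive vector perturbation around a Kerr black hole

For each harmonic, define a matrix $\Psi_{ij}$ with $i,j\in\{0,+,-\}$ by

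$$
\begin{aligned}
\Psi_{00}&=\frac{i}{\mu^2}\Big(\xi^aA_a+\tfrac12h^{ab}F_{ab}\Big), &\qquad \Psi_{0\sigma}&=A\cdot\mathsf m_\sigma,\\
\Psi_{s0}&=A\cdot\mathsf l_s, & \Psi_{s\sigma}&=\frac{F(\mathsf l_s,\mathsf m_\sigma)}{isr-\sigma y}.
\end{aligned}\tag{5}
$$

It contains all four components of $A$. Introduce a radial and an angular operator on triples:

$$
(\mathsf RR)_s=\mathcal D_sR_0-isrR_s,\qquad
(\mathsf RR)_0=\frac1{\mu^2}\Big[\omega R_0+\tfrac12\sum_s\mathcal D_{-s}(\Delta R_s)\Big], \tag{6}
$$

$$
(\mathsf SS)_\sigma=\mathcal L_\sigma S_0-\sigma yS_\sigma,\qquad
(\mathsf SS)_0=\frac1{\mu^2}\Big[\omega S_0+\tfrac12\sum_\sigma\mathcal L^\dagger_\sigma S_\sigma\Big]. \tag{7}
$$

Let $\mathsf R$ act on the first index of $\Psi$ and $\mathsf S$ on the second. Appendix A shows that every solution of Eq. (1) satisfies

$$
(\mathsf R-\mathsf S)\Psi=\mathcal T,\qquad
\mathcal T_{s0}=-\frac{4\pi isr}{\mu^2}\,J\cdot\mathsf l_s,\qquad
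\mathcal T_{0\sigma}=\frac{4\pi\sigma y}{\mu^2}\,J\cdot\mathsf m_\sigma, \tag{8}
$$

with $\mathcal T_{00}=\mathcal T_{s\sigma}=0$.

The operator $\mathsf S$ is self-adjoint for the positive inner product

$$
\langle S,S'\rangle=\oint\Big[\mu^2\bar S_0S_0'+\tfrac12\sum_\sigma\bar S_\sigma S_\sigma'\Big]. \tag{9}
$$

Appendix B shows that, for $a(m-a\omega)\ne0$, it has a complete orthonormal set of smooth real eigenvectors, $\mathsf SS=\lambda S$, and that every $\lambda$ is real and nonzero. They are the eigenvectors of the explicit band matrix (B1)–(B2).

Sums over $\lambda$ run over this basis, and so include all three polarizations. The FKKS separation parameter, usually found from a nonlinear eigenvalue problem [10,11], is $\nu=1/\lambda$.

### C. Source term and inhomogeneous solutions

Fix an eigenvector $S$. Project the rows of $\Psi$ by setting $R_i=\langle S,\Psi_{i\,\cdot}\rangle$ and $R\equiv R_0$. Project the current by setting

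$$
j_s=\oint S_0\,J\cdot\mathsf l_s,\qquad j_0=\tfrac12\sum_\sigma\oint S_\sigma\,J\cdot\mathsf m_\sigma .
$$

Because $S$ is smooth, these are well-defined distributions for a point source. Equation (8) becomes

$$
\begin{aligned}
\mathcal D_sR-(\lambda+isr)R_s&=-4\pi isr\,j_s,\\
\tfrac12\sum_s\mathcal D_{-s}(\Delta R_s)+(\omega-\mu^2\lambda)R&=2\pi\sum_s\mathcal D_{-s}(\Delta j_s)-4\pi\lambda j_0 .
\end{aligned}\tag{10}
$$

The second line uses $\sigma yS_\sigma=\mathcal L_\sigma S_0-\lambda S_\sigma$ and current conservation in the form (A1).

The first line gives

$$
R_s=\frac{\mathcal D_sR-4\pi\lambda j_s}{\lambda+isr}+4\pi j_s .
$$

With $\rho=r^2+\lambda^2$, direct expansion yields

$$
\tfrac12\sum_s\mathcal D_{-s}\frac{\Delta\mathcal D_sR}{\lambda+isr}
=\lambda\Big(\frac{\Delta R'}{\rho}\Big)'+\frac{\lambda K^2}{\Delta\rho}R-\Big(\frac{rK}{\rho}\Big)'R .
$$

Substituting into the second line of Eq. (10) and dividing by $\lambda$, we obtain the master equation

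$$
\Big(\frac{\Delta R'}{\rho}\Big)'+\Big[\frac{K^2}{\Delta\rho}+\beta\,\frac{\lambda^2-r^2}{\rho^2}-\mu^2\Big]R=-4\pi\mathcal J, \tag{11}
$$

where

$$
\beta=\omega\lambda+\frac{a(m-a\omega)}{\lambda},\qquad
\mathcal J=j_0-\tfrac12\sum_s\mathcal D_{-s}\frac{\Delta j_s}{\lambda+isr}.
$$

The left side is the FKKS radial operator. It is real and has no singularity in $r>r_+$.

For any function $f(r)$, put $f_s=\mathcal D_sf/(\lambda+isr)$ and define the one-form

$$
\begin{aligned}
\mathcal A[f]=\tfrac12e^{-i\omega t+im\phi}\Big\{&S_0\sum_sf_s\Big[dr+\frac{s\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)\Big]\\
&+f\sum_\sigma S_\sigma\Big[d\theta-\frac{i\sigma\sin\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)\Big]\Big\}.
\end{aligned}\tag{12}
$$

By completeness, each harmonic of the potential equals $\sum_\lambda\mathcal A[R]$ at radii not reached by the orbit. One integration by parts gives

$$
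\int\bar f\,\mathcal J\,dr=\int\Big(\bar fj_0+\frac\Delta2\sum_s\overline{f_{-s}}\,j_s\Big)dr
=e\,\big\langle\overline{\mathcal A_a[f]}\,\dot z^a\big\rangle_t , \tag{13}
$$

where $\langle\cdot\rangle_t$ is the time average along the orbit.

Let $k=\mathrm{sgn}(\omega)\sqrt{\omega^2-\mu^2}$ for $|\omega|>\mu$, and $k=i\sqrt{\mu^2-\omega^2}$ otherwise. Retarded boundary conditions select the homogeneous solutions

$$
R^{\rm in}\to e^{-i(\omega-m\Omega_H)r_*}\quad(r\to r_+),\qquad
R^{\rm up}\to e^{ikr}r^{i\epsilon}\quad(r\to\infty), \tag{14}
$$

with $dr_*/dr=(r^2+a^2)/\Delta$ and $\epsilon=M(2\omega^2-\mu^2)/k$.

Their Wronskian $W=(\Delta/\rho)(R^{\rm in}R^{{\rm up}\,\prime}-R^{\rm up}R^{{\rm in}\,\prime})$ is constant. We assume $W\ne0$, meaning that the orbit does not drive an exactly undamped free mode. Then

$$
R(r)=4\pi\int g(r,r')\mathcal J(r')\,dr',\qquad g=-\frac{R^{\rm in}(r_<)R^{\rm up}(r_>)}{W}. \tag{15}
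$$

Hence $R=-4\pi Z^\infty R^{\rm up}$ outside the orbit and $R=-4\pi Z^HR^{\rm in}$ inside it, where

$$
Z^X=e\,\big\langle\overline{\mathcal A^X_a}\,\dot z^a\big\rangle_t,\qquad
\mathcal A^\infty=\mathcal A\big[\,\overline{R^{\rm in}/W}\,\big],\qquad
\mathcal A^H=\mathcal A\big[\,\overline{R^{\rm up}/W}\,\big]. \tag{16}
$$

### D. Vector fluxes and adiabatic evolution

The null components of the stress tensor reproduce the norm (9), so different eigenvectors do not interfere in the flux. As shown in Appendix C, the energy fluxes to infinity and into the horizon are

$$
\boxed{\;\dot E^{X}=4\pi\sum_{m,n_\theta,n_r}\sum_\lambda\omega\,w_X\,|Z^X|^2,\qquad
w_\infty=\mathrm{Re}\,k,\qquad w_H=\frac{2Mr_+(\omega-m\Omega_H)}{r_+^2+\lambda^2}.\;} \tag{17}
$$

The sum includes both signs of the frequency. The same appendix gives the averaged evolution of the orbital energy, angular momentum and actions:

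$$
\boxed{\;\big(\dot E_p,\dot L_p,\dot J_\theta,\dot J_r\big)=-4\pi\sum_{m,n_\theta,n_r}\sum_\lambda(\omega,m,n_\theta,n_r)\big(w_\infty|Z^\infty|^2+w_H|Z^H|^2\big).\;} \tag{18}
$$

The polar action is related to the Carter constant $\mathcal C$ by

$$
J_\theta=\frac1\pi\int_{\theta_{\min}}^{\pi-\theta_{\min}}\sqrt{\mathcal C-a^2(m_p^2-E_p^2)\cos^2\theta-L_p^2\cot^2\theta}\;d\theta .
$$

Therefore

$$
\dot{\mathcal C}=\frac{\dot J_\theta-\dot E_p\,\partial_{E_p}J_\theta-\dot L_p\,\partial_{L_p}J_\theta}{\partial_{\mathcal C}J_\theta}. \tag{19}
$$

Adding the usual gravitational rates determines the adiabatic inspiral.

## III. Result

### A. Proca flux

Consider a circular equatorial orbit of radius $r_p$, with $\Omega=\sqrt M/(r_p^{3/2}+a\sqrt M)$ and $\omega=m\Omega$. Negative $a$ describes retrograde motion. Since $a\Omega<1$, the excluded value $\omega=m/a$ never occurs.

Define $P=(\lambda\Delta R'-rKR)/\rho$. The homogeneous master equation is then equivalent to

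$$
\lambda\Delta R'=rKR+\rho P,\qquad
\lambda\Delta P'=\big[\lambda(\mu^2\lambda-\omega)\Delta-K^2\big]R-rKP. \tag{20}
$$

An equivalent first-order system appears in Ref. [12].

For a homogeneous solution, $\tfrac12\Delta\sum_ssR_s=-i(KR+rP)/\lambda$. On the equator, $\tfrac12\sum_\sigma\sigma S_\sigma=-m(1-a\Omega)S_0/\lambda$. Inserting both into Eq. (12), the terms proportional to $KR$ cancel and leave

$$
\mathcal A_a[R]\,\dot z^a=-\frac{i(1-a\Omega)S_0P}{\lambda r_p}.
$$

Thus, at any spin,

$$
\dot E^{\infty,H}=\frac{8\pi e^2(1-a\Omega)^2}{r_p^2}\sum_{m\ge1}\sum_\lambda\omega\,w_{\infty,H}
\left|\frac{S_0(\pi/2)\,P^{\rm in,up}(r_p)}{\lambda W}\right|^2 . \tag{21}
$$

**Superradiance.** Every nonzero horizon term has the sign of $\Omega-\Omega_H$, for any Proca mass. This matters even at small spin. For $\chi=0.1$ and $r_p=12M$, we have $M\Omega=0.0240<M\Omega_H=0.0251$, so the horizon flux is negative. Table I of Ref. [7] lists positive values for this orbit. The horizon formulas used there contain $\omega$ in place of $\omega-m\Omega_H$.

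**Closed form.** Define

$$
v=(M\Omega)^{1/3},\qquad x=\frac{\mu^2}{\Omega^2},\qquad u_m=\sqrt{1-\frac{x}{m^2}},\qquad \dot E_L=\tfrac23q^2\eta^2v^8 .
$$

At fixed $x<1$, Appendix D gives

$$
\begin{aligned}
\frac{\dot E^\infty}{\dot E_L}={}&u_1\Big(1+\frac x2\Big)\Big[1-4v^2-\frac43\chi v^3+(4+\chi^2)v^4\Big]+\frac\pi2(4-x^2)v^3\\
&+v^2\Big[\frac25u_2^3(6+x)-\frac1{10}u_1^3(4+x)\Big]\\
&+v^4\Big[\frac{u_1^5(44+5x)}{560}-\frac{u_1(11+18x+x^2)}{10}-\frac{12}5u_2^3(6+x)\\
&\qquad\quad-\frac8{35}u_2^5(10+x)+\frac{243}{560}u_3^5(12+x)\Big]+O(v^5),
\end{aligned}\tag{22}
$$

$$
\frac{\dot E^H}{\dot E_L}=-\chi v^3+O(v^5). \tag{23}
$$

The leading dipole and quadrupole terms reproduce the flat-space results of Krause, Kloor and Fischbach [14]. Related weak-field calculations for massive vectors are in Ref. [15], and a 2PN flux for massless vectors is in Ref. [16].

The Schwarzschild values in Table I of Ref. [7] provide a check, in units of $q^2\eta^2$:

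| Quantity | Eq. (22) | Ref. [7] |
|---|---|---|
| $\dot E^\infty$ at $r_p=12M$, $\alpha=0.01$ | $2.95\times10^{-5}$ | $3.01\times10^{-5}$ |
| Decrease of $\dot E^\infty$ from $\alpha=0.01$ to $0.05$ at $r_p=6.5M$ | $4.7\times10^{-5}$ | $4.9\times10^{-5}$ |

At fixed large $r_p$ and $x\ll1$, spin multiplies $\dot E^\infty$ by $1-4\chi(M/r_p)^{3/2}$. Prograde rotation therefore lowers the weak-field flux, opposite to the trend reported in Ref. [7].

### B. Waveform near the mass threshold

Equation (22) fails as $\Omega\to\mu$, where $\epsilon$ becomes large. We treat this region at leading order in $\alpha\ll1$.

The spatial field is then $\mathbf A=\boldsymbol\psi e^{-i\mu t}+{\rm c.c.}$, and each Cartesian component obeys a hydrogenic equation [17]. The orbit is much smaller than the Bohr radius $1/(\alpha\mu)$, so Eq. (1) reduces to

$$
i\partial_t\boldsymbol\psi=-\Big(\frac{\nabla^2}{2\mu}+\frac\alpha r\Big)\boldsymbol\psi-\frac{2\pi e}{\mu}\,\mathbf v_+\,e^{i(\mu t-\Phi)}\,\delta^3(\mathbf x). \tag{24}
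$$

Here $\dot\Phi=\Omega$, and the orbital velocity is $\mathbf v_+e^{-i\Phi}+{\rm c.c.}$, with $|\mathbf v_+|^2=v^2/2$. The field energy is $(\mu^2/2\pi)\int|\boldsymbol\psi|^2d^3x$.

**Above threshold.** The emission rate is proportional to the squared wave function at the origin. The Coulomb potential multiplies this by the Sommerfeld factor, so

$$
\dot E^\infty_{m=1}=\frac32\dot E_L\,\frac k\mu\,\frac{2\pi\epsilon}{1-e^{-2\pi\epsilon}}\;\longrightarrow\;3\pi\alpha\,\dot E_L\qquad(\Omega\to\mu^+). \tag{25}
$$

The dipole flux starts with a finite jump. Similar Coulomb effects are known in the ionization of pre-existing scalar clouds [18].

**Below threshold.** The source drives the $s$ states, which have

$$
\omega_n=\mu\Big(1-\frac{\alpha^2}{2n^2}\Big),\qquad |\psi_n(0)|^2=\frac{(\alpha\mu)^3}{\pi n^3}.
$$

Their interaction-picture amplitudes obey $\dot c_n=\gamma_nc_n+id_ne^{i(\omega_nt-\Phi)}$. Here $\gamma_n$ is the growth rate due to the horizon, and $|d_n|^2=2\pi^2e^2v^2|\psi_n(0)|^2/\mu^2$. For $\chi\gg\alpha$, $\gamma_1=2\chi\alpha^6\mu$ [8,17].

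At constant $\Omega=\omega_1$, the stationary solution has $|c_1|=|d_1|/\gamma_1$ and horizon flux

$$
-\frac{\mu^2\gamma_1}{\pi}|c_1|^2=-\frac{3\dot E_L}{2\chi\alpha^3}.
$$

Its magnitude exceeds the gravitational flux $\dot E_G=\frac{32}5\eta^2v^{10}$ when $q^2>\frac{32}5\chi\alpha^{11/3}$. Stationary fluxes would then predict a floating orbit, as for scalars [19].

A resonance swept faster than its response time does not reach this stationary state [20]. Here $\dot\Omega=\frac{96}5\eta v^{11}/M^2$. If $|\gamma_n|\ll\dot\Omega^{1/2}$, we can drop $\gamma_n$ during the crossing. For an initially empty level, the Fresnel integral then gives $|c_n|^2=2\pi|d_n|^2/\dot\Omega$. For either sign of $\gamma_n$, the orbit loses the energy

$$
\Delta E_n=\frac{3\pi\alpha^3\mu}{n^3}\,\frac{\dot E_L}{\dot\Omega}. \tag{26}
$$

Assume $\dot E_L\ll\dot E_G$. Summing over $n$ and dividing by $\dot E_G$, with $v^3=\alpha$, shows that the later inspiral is advanced by

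$$
\delta t=\frac{25\pi\zeta(3)}{1536}\,\frac{q^2M}{\eta\,\alpha^{1/3}}. \tag{27}
$$

Treating $\dot\Omega$ as constant during the crossing requires $\delta t\,\dot\Omega^{1/2}\ll1$.

The Fourier phase $\varphi$ of the dominant gravitational harmonic satisfies $d\varphi/d\Omega=2t$. It therefore acquires a kink,

$$
\delta\varphi=-2(\Omega-\mu)\,\delta t\;\Theta(\Omega-\mu). \tag{28}
$$

For $q=0.1$, $\eta=10^{-5}$ and $\alpha=0.03$, both conditions hold comfortably: $\gamma_1/\dot\Omega^{1/2}\simeq2\times10^{-6}\chi$ and $\delta t\,\dot\Omega^{1/2}\simeq4\times10^{-3}$. This orbit does not float. It is advanced by $\delta t\simeq200M$, and $|\delta\varphi|$ reaches about ten radians at $\Omega=2\mu$. In this regime Eq. (26) should replace the narrow peaks of the stationary horizon flux.

### C. Constraint on Proca mass

At $x=0$, Eq. (22) becomes

$$
\frac{\dot E^\infty}{\dot E_L}=1-2v^2+\Big(2\pi-\frac43\chi\Big)v^3+\Big(\chi^2-\frac{17}2\Big)v^4+O(v^5).
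$$

This part of the flux measures only the charge. Information on a small mass comes from the expansion in $x$.

The first line of Eq. (22) has no term linear in $x$. At order $v^2$ the linear coefficients are $-\frac12+\frac12=0$. At order $v^4$ they are $-\frac3{16}-\frac54+3+\frac65-\frac{81}{80}=\frac74$. Keeping the leading PN coefficient of each power of $x$,

$$
\frac{\dot E(\mu)-\dot E(0)}{\dot E_L}\simeq\frac74\,xv^4-\frac38\,x^2 . \tag{29}
$$

The $\mu^2$ term thus first appears at 2PN order, where it is independent of spin.

Integrating $d^2\varphi/d\Omega^2=2/\dot\Omega$ twice gives, up to a shift of time and phase,

$$
\varphi(\mu)-\varphi(0)\simeq-\frac{25q^2}{2304\,\eta}\Big[\frac7{48}\frac{\alpha^2}{v^9}-\frac{27}{3344}\frac{\alpha^4}{v^{19}}\Big]. \tag{30}
$$

A phase difference bounded by $\delta$ produces a mismatch of at most $\delta^2/2$, for any noise spectrum. Take $q=0.1$ and $\eta=10^{-5}$, as in Ref. [7], and the whole inspiral inside $r_p=12M$. The two terms of Eq. (30) are then at most about $1.1\times10^5\alpha^2$ and $1.6\times10^9\alpha^4$. Reaching the mismatch threshold $10^{-3}$ of Ref. [7] requires

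$$
\alpha\gtrsim6\times10^{-4},\qquad\text{that is,}\qquad \mu\gtrsim8\times10^{-20}\,{\rm eV}\quad\text{for }M=10^6M_\odot . \tag{31}
$$

This is a leading-order estimate. Higher PN terms can change it by a factor of order unity, and correlations with other parameters can only raise it.

At $\alpha=10^{-4}$, or $1.3\times10^{-20}\,$eV, the same estimate gives a mismatch below $10^{-6}$. Such a signal can be distinguished from general relativity through its charge, but we do not expect it to be distinguishable from that of a massless vector.

## IV. Conclusion

We have reduced the sourced Proca equation on Kerr to a symmetric band-matrix problem and the radial equation (11). Equations (17)–(19) give the fluxes and the adiabatic evolution for generic bound orbits, at any subextremal spin and any Proca mass. The slow-rotation and circular-orbit restrictions of Ref. [7] are both removed.

For circular orbits we found the exact sign of the horizon flux and the flux through 2PN order. At leading order in $M\mu$ we also found the threshold jump and the energy lost to bound states.

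We have not evaluated the mode sums numerically or repeated the Fisher analysis of Ref. [7]. A forecast at high spin can now be built from Eq. (18), with resonance crossings treated as in Sec. III B.

## Appendix A: Separated form of the Proca equation

For any vector $V$ with the harmonic dependence above,

$$
2\Sigma\,\nabla_aV^a=\sum_s\mathcal D_{-s}(\Delta\,V\cdot\mathsf l_s)-\sum_\sigma\mathcal L^\dagger_\sigma(V\cdot\mathsf m_\sigma). \tag{A1}
$$

The $00$ component of Eq. (8) is therefore $\nabla_aA^a=0$.

Since $\mathsf l_s$ and $\mathsf m_\sigma$ commute, $F(\mathsf l_s,\mathsf m_\sigma)=\mathcal D_s\Psi_{0\sigma}-\mathcal L_\sigma\Psi_{s0}$. This is the $s\sigma$ component.

For the remaining four components, define the two-form

$$
G_{ab}=i\,(h_a{}^cF_{cb}+h_b{}^cF_{ac}).
$$

Such contractions also occur in the symmetry operators of Maxwell's equations [21]. The equation for $\nabla h$ gives

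$$
(\nabla^bh_{ac})F^c{}_b=\xi^cF_{ca},\qquad (\nabla^bh_{bc})F_a{}^c=-3\xi^cF_{ca}.
$$

Combining it with $dF=0$ gives

$$
h^{bc}\nabla_bF_{ac}=\tfrac12h^{bc}\nabla_aF_{bc}=\tfrac12\nabla_a(h^{bc}F_{bc})+\xi^cF_{ca}.
$$

Also $\xi^cF_{ca}=-i\omega A_a-\nabla_a(\xi\cdot A)$. Adding these contributions,

$$
\nabla^bG_{ab}=ih_{ac}\nabla_bF^{cb}-\omega A_a+\mu^2\nabla_a\Psi_{00}.
$$

Equation (1) turns this identity into

$$
\mu^2\big(\nabla_a\Psi_{00}-ih_{ab}A^b\big)-\omega A_a-\nabla^bG_{ab}=-4\pi i\,h_{ab}J^b. \tag{A2}
$$

From Eq. (3), $i\,\mathsf l_s^ah_{ab}=isr\,\mathsf l_{sb}$ and $i\,\mathsf m_\sigma^ah_{ab}=\sigma y\,\mathsf m_{\sigma b}$. Hence $G(\mathsf l_+,\mathsf l_-)=G(\mathsf m_+,\mathsf m_-)=0$ and $G(\mathsf l_s,\mathsf m_\sigma)=-\Sigma\Psi_{s\sigma}$. Equivalently,

$$
G^{ab}=-\frac{\Delta}{4\Sigma}\sum_{s,\sigma}\Psi_{s\sigma}\big(\mathsf l_{-s}^a\mathsf m_{-\sigma}^b-\mathsf m_{-\sigma}^a\mathsf l_{-s}^b\big).
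$$

Taking the divergence with $\sqrt{-g}=\Sigma\sin\theta$ gives

$$
\mathsf l_s^a\nabla^bG_{ab}=\tfrac12\sum_\sigma\mathcal L_\sigma^\dagger\Psi_{s\sigma},\qquad
\mathsf m_\sigma^a\nabla^bG_{ab}=\tfrac12\sum_s\mathcal D_{-s}(\Delta\Psi_{s\sigma}).
$$

The contractions of Eq. (A2) with $\mathsf l_s$ and $\mathsf m_\sigma$ are now the $s0$ and $0\sigma$ components of Eq. (8).

## Appendix B: Angular spectrum

**Matrix form.** Let $Y=Y_{\ell m}(\theta,0)$, $\Lambda=\ell(\ell+1)$ and $Y_\sigma=(\partial_\theta-\sigma m/\sin\theta)Y/\sqrt\Lambda$. Up to sign, the $Y_\sigma$ are the harmonics of spin weight $\pm1$. The triples $(S_0;S_\sigma)$ given by

$$
|0,\ell\rangle=(Y/\mu;\,0),\qquad |E,\ell\rangle=(0;\,Y_\sigma),\qquad |B,\ell\rangle=(0;\,\sigma Y_\sigma)
$$

therefore form an orthonormal basis. Here $\ell\ge|m|$, and $\ell\ge1$ for $E$ and $B$.

Write $\mathsf S=\mathsf S^{(0)}+a\mathsf V$. The nonzero elements of $\mathsf S^{(0)}$, up to transposition, are

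$$
\langle0,\ell|\mathsf S^{(0)}|0,\ell\rangle=\frac\omega{\mu^2},\qquad
\langle E,\ell|\mathsf S^{(0)}|0,\ell\rangle=\frac{\sqrt\Lambda}\mu . \tag{B1}
$$

The remainder is a bounded symmetric multiplication operator:

$$
\langle S,\mathsf VS'\rangle=\tfrac12\sum_\sigma\sigma\oint\big[\omega\sin\theta\,(\bar S_\sigma S'_0+\bar S_0S'_\sigma)-\cos\theta\,\bar S_\sigma S'_\sigma\big].
$$

With $b_\ell=\sqrt{(\ell^2-m^2)/(4\ell^2-1)}$, the standard recurrences for $Y_{\ell m}$ give its nonzero elements:

$$
\begin{aligned}
&\langle E,\ell|\mathsf V|E,\ell\rangle=\langle B,\ell|\mathsf V|B,\ell\rangle=\frac m\Lambda,\qquad
\langle E,\ell|\mathsf V|0,\ell\rangle=-\frac{m\omega}{\mu\sqrt\Lambda},\\
&\langle B,\ell|\mathsf V|0,\ell+1\rangle=\frac\omega\mu\, b_{\ell+1}\sqrt{\frac{\ell}{\ell+1}},\qquad
\langle B,\ell|\mathsf V|0,\ell-1\rangle=-\frac\omega\mu\, b_\ell\sqrt{\frac{\ell+1}{\ell}},\\
&\langle B,\ell|\mathsf V|E,\ell+1\rangle=\langle E,\ell|\mathsf V|B,\ell+1\rangle=-b_{\ell+1}\frac{\sqrt{\ell(\ell+2)}}{\ell+1}.
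\end{aligned}\tag{B2}
$$

As a check, take $m=1$ and $\omega=\mu$. Then $|0,1\rangle-\sqrt2\,|E,1\rangle$ is an eigenvector with $\lambda=a-1/\mu$. This is Dolan's exact value $\nu=-\omega/(1-a\omega)$ [10].

**Completeness.** The operator $\mathsf S^{(0)}$ is a direct sum of finite symmetric blocks, so it is self-adjoint on its natural domain. Since $\mathsf V$ is bounded, $\mathsf S$ is self-adjoint on the same domain.

Let $\Pi$ project onto the $B$ states, on which $\mathsf S^{(0)}$ vanishes. Its other eigenvalues solve

$$
\mu^2\lambda^2-\omega\lambda=\Lambda, \tag{B3}
$$

and tend to $\pm\infty$. Hence $\mathsf G_0=(\mathsf S^{(0)}-i)^{-1}$ equals $i\Pi$ plus a compact operator.

By Eq. (B2), $\Pi\mathsf V\Pi$ is diagonal with entries $m/\Lambda\to0$. It is therefore compact, and so is $\mathsf G_0\mathsf V\mathsf G_0$. For $\mathsf G=(\mathsf S-i)^{-1}$, the resolvent identity gives

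$$
\mathsf G-\mathsf G_0=-a\,(1-a\mathsf G\mathsf V)\,\mathsf G_0\mathsf V\mathsf G_0 ,
$$

which is compact as well.

Self-adjoint operators whose resolvents differ by a compact operator have the same essential spectrum (Weyl's theorem [22]). The essential spectrum of $\mathsf S$ is thus $\{0\}$. Its spectrum is countable, so it has an orthonormal eigenbasis. The matrix is real, so this basis can be chosen real.

**Absence of zero modes.** If $\mathsf SS=0$, then $S_\sigma=\sigma\mathcal L_\sigma S_0/y$ on each open hemisphere. In the remaining equation all derivatives of $S_0$ cancel:

$$
0=\omega S_0+\tfrac12\sum_\sigma\mathcal L_\sigma^\dagger\frac{\sigma\mathcal L_\sigma S_0}{y}
=\Big[\omega+\frac1{\sin\theta}\partial_\theta\frac{Q\sin\theta}{y}\Big]S_0=\frac{a(m-a\omega)}{y^2}S_0 .
$$

Thus $S=0$ whenever $a(m-a\omega)\neq0$.

**Smoothness.** Let $\lambda\ne0$ and let $\ell$ be large. The $0$ and $E$ rows of the eigenvalue equation bound the $0$ and $E$ coefficients at level $\ell$ by $O(1/\ell)$ times the largest coefficient at levels $\ell$ and $\ell\pm1$. Since $\lambda-am/\Lambda$ stays away from zero, the $B$ row bounds the $B$ coefficient by a constant times the neighboring $0$ and $E$ coefficients. Iterating these bounds, all coefficients decay faster than any power of $\ell$. The eigenvector is therefore smooth.

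## Appendix C: Flux formulas for the massive vector field

**Energy flux.** The stress tensor is

$$
4\pi T_{ab}=F_{ac}F_b{}^c+\mu^2A_aA_b-g_{ab}\mathscr L,\qquad \mathscr L=\tfrac14F_{cd}F^{cd}+\tfrac12\mu^2A_cA^c .
$$

At a radius not reached by the orbit, the time-averaged outward fluxes are $\mathcal F_E=-\oint\Delta T_{rt}$ and $\mathcal F_L=\oint\Delta T_{r\phi}$.

For a Killing vector $\kappa$, the vacuum field equation gives

$$
4\pi T^a{}_b\kappa^b=F^{ac}\,({\rm Lie}_\kappa A)_c-\nabla_c(F^{ac}\,\kappa\cdot A)-\kappa^a\mathscr L .
$$

For $\kappa=\partial_t$ or $\partial_\phi$, only the first term contributes to the averaged radial flux. Hence $\mathcal F_L=(m/\omega)\mathcal F_E$ for each harmonic.

Now use $|isr-\sigma y|^2=\Sigma$. A harmonic contributes to $4\pi\oint T(\mathsf l_s,\mathsf l_s)$ the amount

$$
\oint\Big[\mu^2|\Psi_{s0}|^2+\tfrac12\sum_\sigma|\Psi_{s\sigma}|^2\Big]=\sum_\lambda|R_s|^2 ,
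$$

by Parseval's identity. Equation (2) also gives

$$
T(\mathsf l_+,\mathsf l_+)-T(\mathsf l_-,\mathsf l_-)=\frac4\Delta\big[(r^2+a^2)T_{rt}+aT_{r\phi}\big].
$$

In vacuum $R_s=\mathcal D_sR/(\lambda+isr)$. Combining these relations,

$$
\frac K\omega\mathcal F_E=\frac{\Delta^2}{16\pi}\sum_\lambda\big(|R_-|^2-|R_+|^2\big)=\frac K{4\pi}\sum_\lambda\frac\Delta\rho\,{\rm Im}(\bar RR'). \tag{C1}
$$

This holds at finite radius, and each summand $(\Delta/\rho)\,{\rm Im}(\bar RR')$ is independent of $r$. By Eq. (14) it equals $w_\infty$ for $R^{\rm up}$ and $-w_H$ for $R^{\rm in}$. Inserting the amplitudes (16) proves Eq. (17).

**Orbital evolution.** For nonresonant orbits, the averaged rates are determined by the half-retarded-minus-half-advanced field [23]. That argument rests on the isometry $(t,\phi)\to(-t,-\phi)$, which the mass term respects. We follow the action-angle method used for gravity in Ref. [24].

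The advanced radial Green function is $\bar g$. Green's identity for $\bar g(\cdot,r)$ and $g(\cdot,r')$ gives

$$
{\rm Im}\,g(r,r')=\frac{w_\infty\overline{R^{\rm in}(r)}R^{\rm in}(r')+w_H\overline{R^{\rm up}(r)}R^{\rm up}(r')}{|W|^2}.
$$

The local terms proportional to $j_s$ in $R_s$ are the same for the retarded and advanced fields. They cancel in the difference, leaving

$$
A^{\rm rad}=4\pi i\sum_{m,n_\theta,n_r}\sum_\lambda\sum_{X=\infty,H}w_XZ^X\mathcal A^X. \tag{C2}
$$

Let $\vartheta^b$ be the geodesic angle variables conjugate to $I_b=(-E_p,L_p,J_\theta,J_r)$. The interaction Hamiltonian is $-eA_au^a$, with $u^a$ the four-velocity. Thus

$$
\frac{dI_b}{d\tau}=e\,\frac{\partial(A^{\rm rad}_au^a)}{\partial\vartheta^b}.
$$

In $\mathcal A^X_au^a$, the orbital average selects the single Fourier component that satisfies Eq. (4). On this component $\partial/\partial\vartheta^b$ acts as $i(-\omega,m,n_\theta,n_r)$. Since $e\langle\mathcal A^X_a\dot z^a\rangle_t=\overline{Z^X}$, Eq. (18) follows. Its energy component agrees with the independent result (17).

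## Appendix D: Post-Newtonian expansion

We expand Eq. (21) in $M/r_p\sim a/r_p\sim v^2$ and $\omega r_p\sim v$. Through relative order $v^4$, the terms either contain no $M$, contain $M$ but no $a$, or are proportional to $aM/r_p^2$ in the static dipole amplitude. We treat these in turn.

### 1. Terms without $M$

For $M=a=0$ and $\lambda$ given by Eq. (B3), the regular solution of Eq. (20) is

$$
R=(zj_\ell)'-\omega\lambda j_\ell,\qquad P=r\Big(\frac\Lambda\lambda j_\ell-\omega zj_\ell'\Big).
$$

Here $j_\ell(z)$ is a spherical Bessel function, $z=kr$, and $|W|=k$.

Using Eq. (B3), the amplitude $S_0P/(\lambda r)$ equals $Y\langle S,U\rangle$, where

$$
U=\mu j_\ell\,|0,\ell\rangle-\frac{\omega(zj_\ell)'}{\sqrt\Lambda}\,|E,\ell\rangle. \tag{D1}
$$

Summing its square over the two polar eigenvectors gives $Y^2\|U\|^2$.

The axial mode follows from the limit $a\to0$ with $\lambda\simeq am/\Lambda$. It has $R=zj_\ell$ and $P=-\omega rR$, and on the equator $S_0/\lambda=-\partial_\theta Y/(m\sqrt\Lambda)$. Altogether,

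$$
\dot E_{\rm flat}=8\pi e^2\sum_{m\ge1}\sum_{\ell\ge m}\frac\omega k\Big\{Y^2\Big[\mu^2j_\ell^2+\frac{\omega^2}\Lambda\big((zj_\ell)'\big)^2\Big]+\frac{\Omega^2z^2j_\ell^2}{\Lambda}(\partial_\theta Y)^2\Big\}_{\theta=\pi/2}.
$$

Let $V$ be the orbital speed. Through $V^4$, the modes $(\ell,m)=(1,1),(2,1),(3,1),(2,2),(3,3)$ contribute. In units of $\frac23e^2\Omega^2V^2$ they give

$$
\begin{aligned}
m=1:&\quad u_1\big(1+\tfrac x2\big)-\tfrac1{10}u_1^3(4+x)V^2+\tfrac1{560}u_1^5(44+5x)V^4,\\
m=2:&\quad \tfrac25u_2^3(6+x)V^2-\tfrac8{35}u_2^5(10+x)V^4,\\
m=3:&\quad \tfrac{243}{560}u_3^5(12+x)V^4 .
\end{aligned}\tag{D2}
$$

At $x=0$ the sum is $1+2V^2+3V^4$, as Liénard's formula requires.

For $M=0$ and $a\ne0$, the metric is flat and the orbit is a circle of radius $\sqrt{r_p^2+a^2}$. Equation (D2) therefore contains every term without $M$, provided $V^2=\Omega^2(r_p^2+a^2)$. Kepler's law, $r_p=Mv^{-2}(1-\chi v^3)^{2/3}$, then gives

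$$
V^2=v^2\big[1-\tfrac43\chi v^3+\chi^2v^4+O(v^6)\big]. \tag{D3}
$$

### 2. Terms containing $M$

For $a=0$, put $N=\lambda P$ and $\nu=1/\lambda$. Equation (20) becomes

$$
\Delta R'=\omega\nu r^3R+(1+\nu^2r^2)N,\qquad \Delta N'=(\Lambda\Delta-\omega^2r^4)R-\omega\nu r^3N .
$$

**Dipole.** For $\ell=1$ the horizon-regular static solution is $R=r-M$. One iteration in the frequency gives

$$
R=r-M+\frac{4\nu^2+3\omega\nu-\omega^2}{10}r^3+\frac{3\nu^2+6\omega\nu-7\omega^2}{10}Mr^2+\dots,
$$

$$
\frac N{r^2}=1-\frac{2M}r+\frac{2\nu^2-\omega\nu-3\omega^2}{10}r^2+\frac{\nu^2+2\omega\nu-4\omega^2}{5}Mr+\dots
$$

The horizon condition affects the decaying solution $r^{-2}$, which enters only at relative order $(M/r)^3$ or higher. The $M$-dependent terms in $(N/r^2)^2$ are

$$
-\frac{4M}r+\frac{4M^2}{r^2}+\frac25\big(3\omega\nu-\nu^2-\omega^2\big)Mr .
$$

The two polar modes are weighted by $|\langle S,U\rangle|^2$, with $U\propto(\mu,-\sqrt2\,\omega)$ at leading order. Inverting the $\ell=1$ block of Eq. (B1) gives the weighted means

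$$
\langle\nu\rangle=-\omega\,\frac{1+2x}{2+x},\qquad \langle\nu^2\rangle=\omega^2\,\frac{1+4x+x^2}{2(2+x)} .
$$

The resulting contribution to $\dot E^\infty/\dot E_L$ is

$$
u_1\big(1+\tfrac x2\big)(-4v^2+4v^4)-\tfrac1{10}u_1(11+18x+x^2)v^4. \tag{D4}
$$

**Quadrupole.** The static $\ell=2$ solution is $R=r^2-2Mr+\frac23M^2$, so $N=2r^3(1-3M/r+\dots)$. The leading $m=2$ flux is multiplied by $1-6v^2$.

**Tail.** It remains to find $|W|$ at first order in $M\omega$. To this order the dipole solution is $R^{(0)}+MR^{(1)}$, with $R^{(0)}$ odd and $R^{(1)}$ even in $r$. Both are entire, because the powers $0,2,4,\dots$ in $R^{(1)}$ avoid the indicial exponents $1$ and $-2$. Hence $R(-r;-M)=-R(r;M)$.

At large $r$, write $R\simeq C(M)e^{-ikr}r^{-i\epsilon}+{\rm c.c.}$, so that $|W|=2k|C|$. Continue to negative $r$ through the upper half-plane, where the first term dominates and keeps its coefficient. A similar continuation is used in Ref. [12]. The parity relation gives $|C(M)|=e^{-\pi\epsilon}|C(-M)|$ to first order. Therefore $|C(M)|=|C(0)|(1-\pi\epsilon/2)$, and the dipole flux is multiplied by

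$$
1+\pi\epsilon=1+\frac{\pi(2-x)}{u_1}v^3 . \tag{D5}
$$

**Mixed term.** For $a\ne0$, the static near-zone equation with $\ell=m=1$ is $(\Delta R')'+(a^2/\Delta-2)R=0$. Its ingoing solution, of unit modulus on the horizon, is

$$
R^{\rm in}=\frac{r-M+ia}{M}\Big(\frac{r-r_+}{r-r_-}\Big)^{ia/(r_+-r_-)} . \tag{D6}
$$

It gives $M^2|\Delta R'|^2=(r^2-2Mr)^2+a^2(r-M)^2$. There is no term of relative order $aM/r^2$, and the $a^2/r^2$ term agrees with Eq. (D3).

Combining Eqs. (D2)–(D5) with the quadrupole factor gives Eq. (22).

### 3. Horizon flux

In the near zone, Eq. (D6) gives $R^{\rm in}\simeq r/M$, while $R^{\rm up}\propto r^{-2}$. For both polar dipole modes, therefore,

$$
\Big|\frac{P^{\rm up}}{\lambda W}\Big|=\frac{2M}{3r_p},\qquad w_H\simeq\frac{2Mr_+(\Omega-\Omega_H)}{\lambda^2}.
$$

Completeness in the $\ell=1$ block gives $\sum_\lambda S_0^2/\lambda^2=Y^2/2=3/(16\pi)$ on the equator. Equation (21) then yields

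$$
\dot E^H=\frac43\,\frac{e^2M^3r_+\,\Omega(\Omega-\Omega_H)}{r_p^4}\,\big[1+O(v^2)\big].
$$

The leading term does not depend on $\mu$. Dividing by $\dot E_L$ gives Eq. (23).
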